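\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bOm}{\bm{\Omega}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\be}{\bm{e}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\ntwo}[1]{\|#1\|_{(2,2)}}
\newcommand{\ninf}[1]{\|#1\|_{(\infty,\infty)}}

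\title{A short proof of the posterior convergence rate for large
precision matrices under banded $G$-Wishart priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee and Ghosal showed that a $G$-Wishart prior with bandwidth $k$
recovers an approximately banded $p\times p$ precision matrix from $n$
Gaussian observations at the posterior rate
$k^{5/2}(n^{-1}\log p)^{1/2}+k^{3/2}\gamma(k)$ in the
$L_\infty$-operator norm, where $\gamma(k)$ is the banding error. We
give a short proof of this theorem. Each column of the Cholesky factor
is compared directly with a nonrandom target, by one change of variables
that moves the column halfway to the target. The proof needs no
preliminary estimator, no clique--separator formula, no Wishart
distribution theory and no inverse of a sample covariance matrix. It
gives a sharper, finite sample bound for a wider range of $k$, and the
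rates of the posterior mean and of the maximum likelihood estimator
follow from it.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The precision matrix of a Gaussian vector records which coordinates are
conditionally independent given the rest. When the dimension $p$ exceeds
the sample size $n$, it can be estimated only under structural
assumptions. For variables with a natural order, a common assumption is
that entries far from the diagonal are small. Frequentist procedures
that exploit such decay include the banding estimators of Bickel and
Levina \cite{BL} and, for covariance matrices, the tapering estimator of
Cai et al.\ \cite{CZZ}.

On the Bayesian side, Banerjee and Ghosal \cite{BG} placed a $G$-Wishart
prior on the $k$-banded matrices and obtained the posterior convergence
rate in the $L_\infty$-operator norm, allowing the truth to lie outside
the band. Their argument has three stages. The graphical maximum
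likelihood estimator (MLE) is compared with the truth through its
expansion over cliques and separators. The posterior mean is then
compared with the MLE through its closed form. Finally, a posterior draw
is compared with the posterior mean through the inverse Wishart laws of
the clique marginals.

Xiang et al.\ \cite{XKG} extended the rate to decomposable graphs, using
distributional results for the Cholesky factor; theirs is the earlier
work closest to ours. Banerjee \cite{B} proved the same extension by the
method of \cite{BG}; see \cite{BCG} for a survey. Lee and Lee \cite{LL}
obtained faster rates for a different prior, over a class defined by the
decay of the Cholesky factor. They too pass through a frequentist
estimator. Improved rates for $G$-Wishart priors on decomposable graphs
were given by Lee and Cao \cite{LC} in the $L_1$-operator norm and by
Sarkar et al.\ \cite{SKGW} in the spectral norm.

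In this paper we replace the three comparisons by one. Each Cholesky
column has a posterior density proportional to $e^{-F}$, with $F$
strongly convex. Moving a distant point halfway to a fixed target lowers
$F$ by a multiple of the squared distance, and shrinks volume only by
the factor $2^{-d}$, where $d\le k+1$ is the dimension. Hence the
posterior is concentrated near any target at which $\nabla F$ is small.
For the target we take the corresponding Cholesky column of a banded
version of the truth. The gradient there is \emph{linear} in the sample
covariance matrix, and can be bounded at sight.

The ingredients are not new. The Cholesky parametrization of the
$G$-Wishart law is due to Roverato \cite{R} (see also \cite{AM}), and
its use for convergence rates to Xiang et al.\ \cite{XKG}. Dilating a
log-concave density by a factor of two is a standard device in convex
geometry; see, for instance, Klartag and Milman \cite{KM}. Mou et al.\
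\cite{MHWBJ} derive posterior rates from strong concavity by a diffusion
argument. Our contribution is the combination. Apart from linear
algebra, the only result we quote is the classical bound on the singular
values of a Gaussian matrix.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:model}
describes the model and the posterior. The results are stated in
Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Two
standard facts are collected in the Appendix.

\section{Notations and preliminaries on banded matrices}
\label{sec:notation}

We write $\|\bx\|$ for the Euclidean norm and $\be_1$ for the first
coordinate vector. For a matrix $\bA=(\!(a_{ij})\!)$, the spectral norm
is $\ntwo{\bA}$ and the $L_\infty$-operator norm is
$\ninf{\bA}=\max_i\sum_j|a_{ij}|$. The principal submatrix indexed by a
set $C$ is $\bA_C$. Inequalities between symmetric matrices refer to the
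nonnegative definite order.

Let $1\le k<p$. A $p\times p$ matrix is \emph{$k$-banded} if $a_{ij}=0$
for $|i-j|>k$, and $B_k(\bA)$ is obtained from $\bA$ by setting these
entries to zero. Every symmetric $\bA$ satisfies
$\ntwo{\bA}\le\ninf{\bA}$. In the other direction, the Cauchy--Schwarz
inequality applied to each row gives
\begin{equation}
\label{eq:norms}
\ninf{\bA}\le\sqrt{2k+1}\,\ntwo{\bA}\qquad\text{if $\bA$ is $k$-banded.}
\end{equation}

Let $G$ be the graph on $\{1,\ldots,p\}$ that joins $i$ and $j$ when
$0<|i-j|\le k$. The corresponding parameter space $\mathcal P_G$
consists of the $k$-banded positive definite matrices. Put
\[
C_j=\{j,\ldots,\min(j+k,p)\},\qquad d_j=\#C_j\le k+1,\qquad j=1,\ldots,p.
\]
Let $\mathcal L_k$ be the set of $k$-banded lower triangular matrices
with positive diagonal. The $j$th column of $\bU\in\mathcal L_k$
vanishes outside $C_j$, and we identify it with
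$\bu_j=(u_{ij}:i\in C_j)\in\RR^{d_j}$, whose first coordinate is
$u_{jj}$. By Lemma~\ref{lem:chol}, the map $\bU\mapsto\bU\bU^T$ is a
bijection from $\mathcal L_k$ onto $\mathcal P_G$, with Jacobian
$2^p\prod_j u_{jj}^{d_j}$.

\section{Model assumption and prior specification}
\label{sec:model}

The data $\bX=(\bX_1,\ldots,\bX_n)$ are independent
$\mathrm N_p(\bm 0,\bSig_0)$ vectors, and
$\bS=n^{-1}\sum_i\bX_i\bX_i^T$. Probability and expectation under this
law are denoted by $\Prob_0$ and $\E_0$. Given $\ve_0>0$ and a
nonincreasing sequence $\gamma(\cdot)\ge0$, we assume as in \cite{BG}
that $\bOm_0=\bSig_0^{-1}$ belongs to
\[
\mathcal U(\ve_0,\gamma)=\bigl\{\bOm:\
\ve_0\bI\le\bOm\le\ve_0^{-1}\bI,\ \
\ninf{\bOm-B_l(\bOm)}\le\gamma(l)\text{ for all }l\ge1\bigr\}.
\]

The prior is the $G$-Wishart distribution $W_G(\delta,\bI_p)$, with
$\delta>0$ fixed. Its density on $\mathcal P_G$ is proportional to
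$(\det\bOm)^{(\delta-2)/2}e^{-\tr(\bOm)/2}$. The posterior
$\Pi(\cdot\mid\bX)$ therefore has density proportional to
\[
(\det\bOm)^{(n+\delta-2)/2}\exp\{-\tfrac12\tr((\bI+n\bS)\bOm)\}.
\]
For $\bOm=\bU\bU^T$ with $\bU\in\mathcal L_k$, we have
$\det\bOm=\prod_ju_{jj}^2$ and
$\tr(\bA\bOm)=\sum_j\bu_j^T\bA_{C_j}\bu_j$ for any $\bA$. Multiplying by
the Jacobian, we see that the posterior factorizes over the columns of
$\bU$, and that $\bu_j$ has density proportional to
\begin{equation}
\label{eq:column}
u_{jj}^{m_j}\exp\{-\tfrac12\bu_j^T(\bI+n\bS)_{C_j}\bu_j\}
\quad\text{on }\{u_{jj}>0\},\qquad m_j=n+\delta-2+d_j>0.
\end{equation}

\section{Main results}
\label{sec:main}

The stochastic error and the total error in one column will be measured
by
\[
\rho=\frac{\sqrt{k+1}+2\sqrt{\log p}}{\sqrt n},\qquad
\eta=\rho+\gamma(k).
\]

\begin{theorem}
\label{thm:main}
Let $\bOm_0\in\mathcal U(\ve_0,\gamma)$, and give $\bOm$ the prior
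$W_G(\delta,\bI_p)$ with bandwidth $k$.
\begin{enumerate}
\item[\rm(i)] If $\rho\le\theta<1$, then, for a constant $M$ depending
only on $\ve_0$, $\gamma(1)$, $\delta$ and $\theta$,
\[
\E_0\,\Pi\bigl\{\ninf{\bOm-\bOm_0}>M(k\eta+k^{3/2}\eta^2)\bigm|\bX\bigr\}
\le 3/p .
\]
\item[\rm(ii)] Let $n,p\to\infty$ with $n^{-1}\log p\to0$ and
$\limsup k/n<1$. Then, for a sufficiently large constant $M$ and
uniformly over $\mathcal U(\ve_0,\gamma)$,
\[
\E_0\,\Pi\bigl\{\ninf{\bOm-\bOm_0}>M\epsilon_{n,k}\bigm|\bX\bigr\}\to0,
\qquad
\epsilon_{n,k}=k^{5/2}(n^{-1}\log p)^{1/2}+k^{3/2}\gamma(k).
\]
\end{enumerate}
In particular, the posterior is consistent in the $L_\infty$-operator
norm when $k\to\infty$, $k^{3/2}\gamma(k)\to0$ and
$k^5n^{-1}\log p\to0$.
\end{theorem}

Part (ii) and the last sentence are Theorem~4.1 of \cite{BG}, with the
asymptotic regime written out; the regime is discussed in the remarks
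below. The following lemma is the only fact about the densities
\eqref{eq:column} that we need. The point $\bv$ in it is arbitrary, so
the mode and the mean never have to be located.

\begin{lemma}
\label{lem:mid}
Let $m\ge0$, $\lambda>0$, and let $\bA\ge\lambda\bI_d$ be symmetric.
Suppose that $\bu$ has density proportional to
$x_1^m\exp(-\bx^T\bA\bx/2)$ on $\{\bx\in\RR^d:x_1>0\}$. Then, for every
$\bv\in\RR^d$ with $v_1>0$,
\[
\E\exp\Bigl(\frac\lambda4\|\bu-\bv\|^2\Bigr)
\le2^d\exp\Bigl(\frac{\|\bg\|^2}{2\lambda}\Bigr),
\qquad\text{where }\ \bg=\bA\bv-\frac m{v_1}\be_1 .
\]
\end{lemma}

Rates for point estimators are steps toward the theorem in \cite{BG}.
Here they are by-products of its proof.

\begin{proposition}
\label{prop:est}
In the setting of Theorem~\ref{thm:main}(i), let $\widehat\bOm$ be the
posterior mean or the MLE over $\mathcal P_G$. With probability at least
$1-2/p$,
\[
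\ninf{\widehat\bOm-\bOm_0}\le M(k\eta+k^{3/2}\eta^2).
\]
\end{proposition}

\noindent\textbf{Remarks on the conditions.}\ \
No growth conditions are displayed with the rate in \cite{BG}. That
paper assumes $n^{-1}\log p\to0$ throughout, and its proof uses
$k^2n^{-1}\log p\to0$ (see the proof of Lemma~4.3 there). Our condition
$\limsup k/n<1$ is much weaker. Bandwidths with $\limsup k/n\ge1$ are
treated neither there nor here. For such bandwidths $\epsilon_{n,k}$
grows at least like $n^2$ along a subsequence, so it is not a rate of
convergence. The hypothesis $k^{3/2}\gamma(k)\to0$ of \cite{BG} is used
here only for consistency.

Both proofs need $p\to\infty$ to make the exceptional probabilities
vanish for a fixed $M$. Our proof of (i) remains valid if $p$ is
replaced by any $q\ge p$ in the definition of $\rho$ and in the bound
$3/p$. For bounded $p$, letting $q\to\infty$ slowly gives (ii) with any
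$M_n\to\infty$ in place of $M$.

\medskip
\noindent\textbf{Remarks on the convergence rates.}\ \
Since $k^{3/2}\eta^2\le(k\eta)^2$, the rate in (i) is
\[
k\bigl\{n^{-1/2}(k+\log p)^{1/2}+\gamma(k)\bigr\}
\]
whenever this quantity is bounded. This is the form of the rate that Lee
and Lee \cite{LL} found for their prior and their class. Consistency
thus requires only $k^2(k+\log p)/n\to0$ and $k\gamma(k)\to0$. We make
no claim of optimality.

\section{Proofs}
\label{sec:proofs}

Below, $a\lesssim b$ means that $a/b$ is bounded above by a constant
depending only on $\ve_0$, $\gamma(1)$, $\delta$ and $\theta$.

\begin{proof}[Proof of Lemma~\ref{lem:mid}]
Let $F(\bx)=\frac12\bx^T\bA\bx-m\log x_1$. For $x_1>0$, put
$\bh=\bx-\bv$ and let $\bw=\bv+\bh/2$ be the midpoint of $\bx$ and
$\bv$. Then $\log(x_1/w_1)\le h_1/(2w_1)\le h_1/(2v_1)$, the second
inequality holding because $w_1-v_1$ has the sign of $h_1$. Expanding
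the quadratic part of $F$, we get
\begin{equation}
\label{eq:drop}
F(\bx)-F(\bw)\ge\tfrac12\bg^T\bh+\tfrac38\bh^T\bA\bh
\ge\frac\lambda4\|\bh\|^2-\frac{\|\bg\|^2}{2\lambda},
\end{equation}
since $\frac12|\bg^T\bh|\le\lambda\|\bh\|^2/8+\|\bg\|^2/(2\lambda)$.
As $d\bx=2^d\,d\bw$ and $w_1>0$, it follows that
\[
\int_{x_1>0}e^{\lambda\|\bx-\bv\|^2/4}\,e^{-F(\bx)}\,d\bx
\le 2^d\,e^{\|\bg\|^2/(2\lambda)}\int_{w_1>0}e^{-F(\bw)}\,d\bw .
\]
The last integral is the normalizing constant of the density of $\bu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The target.} Let $\bOm_*=B_k(\bOm_0)+\gamma(k)\bI$. Since
$\ntwo{\bOm_0-B_k(\bOm_0)}\le\gamma(k)$, we have $\bOm_*\ge\bOm_0$, so
$\bOm_*\in\mathcal P_G$. Moreover $\bOm_*-\bOm_0$ has norm at most
$2\gamma(k)$ in both norms. With $\bSig_*=\bOm_*^{-1}$, the identity
$\bSig_0-\bSig_*=\bSig_0(\bOm_*-\bOm_0)\bSig_*$ gives
\begin{equation}
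\label{eq:bias}
\ntwo{\bSig_*}\le\ve_0^{-1},\qquad
\ntwo{\bSig_0-\bSig_*}\le2\ve_0^{-2}\gamma(k).
\end{equation}
Write $\bOm_*=\bV\bV^T$ with $\bV\in\mathcal L_k$. Then
$\|\bv_j\|\le\ntwo{\bV}=\ntwo{\bOm_*}^{1/2}\lesssim1$. The matrix
$\bSig_*\bV=(\bV^T)^{-1}$ is upper triangular with diagonal entries
$1/v_{jj}$. The entries of its $j$th column in the rows $C_j$ give
\begin{equation}
\label{eq:normal}
(\bSig_*)_{C_j}\bv_j=\be_1/v_{jj}.
\end{equation}

\emph{The data.} Apply Lemma~\ref{lem:gauss} with $s=2\sqrt{\log p}$ to
each of the $p$ blocks $C_j$. On an event $\mathcal E$ with
$\Prob_0(\mathcal E)\ge1-2/p$, we have
$(1-\rho)^2(\bSig_0)_{C_j}\le\bS_{C_j}\le(1+\rho)^2(\bSig_0)_{C_j}$ for
all $j$. Consequently, with $\lambda=(1-\theta)^2\ve_0n$,
\begin{equation}
\label{eq:data}
n\bS_{C_j}\ge\lambda\bI,\qquad
\ntwo{(\bS-\bSig_0)_{C_j}}\le3\ve_0^{-1}\rho .
\end{equation}

\emph{The columns.} Fix data in $\mathcal E$, and apply
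Lemma~\ref{lem:mid} to the density \eqref{eq:column} with $\bv=\bv_j$.
By \eqref{eq:normal}, the vector $\bg$ of the lemma is
\[
\bg_j=(\bI+n\bS-m_j\bSig_*)_{C_j}\bv_j
=\bigl\{\bI+n(\bS-\bSig_0)+n(\bSig_0-\bSig_*)
-(\delta-2+d_j)\bSig_*\bigr\}_{C_j}\bv_j .
\]
By \eqref{eq:bias} and \eqref{eq:data},
$\|\bg_j\|\lesssim1+n\rho+n\gamma(k)+k\lesssim n\eta$, where we used
$k+1\le n\rho^2\le n\rho$. Let $R=\max_j\|\bu_j-\bv_j\|$. Summing the
bound of the lemma over $j$, and using $k+1+\log p\le n\eta^2$, we
obtain
\begin{equation}
\label{eq:exp}
\E\bigl(e^{\lambda R^2/4}\bigm|\bX\bigr)
\le p\,2^{k+1}\max_je^{\|\bg_j\|^2/(2\lambda)}\le e^{Kn\eta^2}
\end{equation}
with $K\lesssim1$. By Markov's inequality, the posterior probability
that $\lambda R^2/4>(K+1)n\eta^2$ is at most $e^{-n\eta^2}\le1/p$.
Outside this set, $R\lesssim\eta$.

\emph{The matrix.} Let $\bH=\bU-\bV$. Its rows have at most $k+1$
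nonzero entries and its columns have norm at most $R$. Hence
$\|\bH\bx\|^2\le(k+1)\sum_{i,j}h_{ij}^2x_j^2\le(k+1)R^2\|\bx\|^2$ for
all $\bx$. The $k$-banded matrix
$\bOm-\bOm_*=\bH\bV^T+\bV\bH^T+\bH\bH^T$ therefore has spectral norm
$\lesssim k^{1/2}R+kR^2$, and \eqref{eq:norms} gives
\begin{equation}
\label{eq:assemble}
\ninf{\bOm-\bOm_0}\lesssim kR+k^{3/2}R^2+\gamma(k).
\end{equation}
Together with the bound on $R$ and $\Prob_0(\mathcal E^c)\le2/p$, this
proves (i).

Under the assumptions of (ii), $\limsup\rho<1$, so (i) applies for large
$n$. Also $\eta\le1+\gamma(1)$ and, as $p\ge2$,
$\rho\le4(kn^{-1}\log p)^{1/2}$. Thus
$k\eta+k^{3/2}\eta^2\lesssim k^{3/2}\eta\lesssim\epsilon_{n,k}$, which
proves (ii). Since $p>k$, the conditions for consistency imply those of
(ii), and they make $\epsilon_{n,k}\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
Fix data in $\mathcal E$. Jensen's inequality and \eqref{eq:exp} give
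$\E(R^2\mid\bX)\lesssim\eta^2$. Taking posterior expectations in
\eqref{eq:assemble} proves the claim for the posterior mean.

The $j$th Cholesky column of the MLE minimizes the function $F$ in the
proof of Lemma~\ref{lem:mid}, with $\bA=n\bS_{C_j}$ and $m=n$. By
\eqref{eq:data}, the minimizer exists and is unique. At the minimizer
the left side of \eqref{eq:drop} is at most zero, so its distance from
$\bv_j$ is at most $\sqrt2\,\|\bg\|/\lambda$. Here
$\bg=n(\bS-\bSig_*)_{C_j}\bv_j$ has norm $\lesssim n\eta$. Thus
$R\lesssim\eta$ for the MLE, and the deterministic bound
\eqref{eq:assemble} applies.
\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\section*{Appendix: Proofs of auxiliary results}

The first lemma is the banded case of a known fact about decomposable
graphs \cite{R}. We include the proof.

\begin{lemma}
\label{lem:chol}
The map $\bU\mapsto\bOm=\bU\bU^T$ is a bijection from $\mathcal L_k$
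onto $\mathcal P_G$. In the free coordinates $(i,j)$, $i\in C_j$, its
Jacobian is $2^p\prod_ju_{jj}^{d_j}$.
\end{lemma}

\begin{proof}
A positive definite $\bOm$ has a unique lower triangular Cholesky factor
$\bU$ with positive diagonal, and
\[
\omega_{ij}=u_{ij}u_{jj}+\sum_{l<j}u_{il}u_{jl},\qquad i\ge j .
\]
Taking $i>j+k$ and using induction on $j$ shows that $\bOm$ is
$k$-banded exactly when $\bU$ is. List the free coordinates column by
column, from top to bottom. The Jacobian matrix is then triangular, with
diagonal entries $2u_{jj}$ for $i=j$ and $u_{jj}$ for $i>j$.
\end{proof}

\begin{lemma}
\label{lem:gauss}
Let $C\subset\{1,\ldots,p\}$ have $d$ elements, let $s>0$, and suppose
that $(\sqrt d+s)/\sqrt n\le r<1$. With probability at least
$1-2e^{-s^2/2}$,
\[
(1-r)^2(\bSig_0)_C\le\bS_C\le(1+r)^2(\bSig_0)_C .
\]
\end{lemma}

\begin{proof}
We have $n\bS_C=(\bSig_0)_C^{1/2}\bZ^T\bZ\,(\bSig_0)_C^{1/2}$, where
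$\bZ$ is an $n\times d$ matrix of independent standard normal entries.
By \cite[Theorem~II.13]{DS} (see also \cite[Corollary~5.35]{V}), all
singular values of $\bZ$ lie in
$[\sqrt n-\sqrt d-s,\ \sqrt n+\sqrt d+s]$ with probability at least
$1-2e^{-s^2/2}$.
\end{proof}

\end{document}
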